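# Frozen Modulus and Ballistic Phase of the Order Parameter at the Critical Energy of the Hamiltonian Mean-Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order parameter $M$ of the Hamiltonian mean-field model is studied at the critical energy, using the exact $N$-body equations of motion. For a large class of initial distributions, a small modulus of order $m$ is proved to survive until time $m^{-3}$, up to logarithms. Van Hove theory predicts decay at time $m^{-2}$, so its $t^{-1/2}$ law fails for these distributions. In microcanonical equilibrium the modulus is frozen until time $N^{3/4}$, again up to logarithms. The vector $M$ nevertheless loses its correlation on the exact time scale $N^{5/16}$: the process $N^{1/4}M(N^{5/16}s)$ converges to a uniform rotation with an explicit random velocity. The temporal variance of the modulus along one orbit has order $N^{-7/8}$, with an explicit prefactor.

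## 1 Introduction

How an isolated Hamiltonian system relaxes at a second order phase transition is a basic question for statistical mechanics. Yamaguchi [1] examined it numerically for

$$H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac1{2N}\sum_{i,j=1}^N\bigl(1-\cos(q_i-q_j)\bigr),$$

whose critical energy is $H/N=3/4$ [2]. The order parameter and the equations of motion are

$$M=re^{i\theta}=\frac1N\sum_je^{iq_j},\qquad \dot q_j=p_j,\qquad \dot p_j=\operatorname{Im}(Me^{-iq_j}).$$

Van Hove theory lets $r$ descend the Landau free energy. At the critical point this gives

$$\dot r=-cr^3,\qquad r(t)=r(0)\bigl(1+2c\,r(0)^2t\bigr)^{-1/2}.\tag{1}$$

In [1], some orbits with $N=40$ and $80$ showed a plateau followed by a power-law decay. Whether slow relaxation persists as $N\to\infty$ was left open.

Later work related anomalous critical behavior to the Casimir invariants of the Vlasov equation [3,4]. The closest result is that of Yamaguchi and Barré [5]. For independent, spatially uniform initial particles, their phenomenological theory and simulations give an amplitude $N^{-2/5}$ and a time scale $N^{1/5}$. In true equilibrium the amplitude is $N^{-1/4}$ [6]. In the ordered phase, $\theta$ is known to drift ballistically as a consequence of momentum conservation [2,6,7]. The rigorous results that we know concern fixed times or stable states away from the threshold [8–10].

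Here we prove that relaxation at the critical energy is slower than (1) by a power, and we determine the equilibrium scaling limit of $M(t)$. We use approximate invariants controlled by an invariant measure, an idea developed for lattices in [11,12]. We also use an averaging argument in the spirit of the Boltzmann–Gibbs principle [13].

Throughout, $N$ is large and

$$d\mu\propto\delta(H-3N/4)\,\delta\Bigl(\sum_jp_j\Bigr)\,dq\,dp .$$

This probability measure is invariant under the flow. As in [1], the total momentum is zero.

Section 2 states the results, compares them with phenomenological theories, and then proves them. Section 3 discusses their scope.

## 2 Results and proofs

### 2.1 Slow relaxation at the critical energy

**Theorem 1.** *Fix $K\ge0$. Let $N^{-1/4}\le m\le1/4$ and $L=\log(1/m)$. Suppose that the initial distribution $\nu$ satisfies $\nu\le e^{KNm^4}\mu$. Then, with $\nu$-probability at least $1-m$,*

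$$|r(t)^2-r(0)^2|\le C_K\,m^2L^{3/2}\max\{m^{1/2},(m^3t)^{1/5}\}\qquad\text{for all }0\le t\le m^{-3}.$$

By Lemma 1 below, the theorem has the following two consequences.

* **Out of equilibrium.** Take $\nu=\mu(\,\cdot\mid r\ge m)$ and let $m\to0$ with $m\ge N^{-1/4}$. Then $r(t)/r(0)\to1$ in probability, uniformly for $t\le m^{-3}L^{-8}$.
* **In equilibrium.** Take $\nu=\mu$ and $m=N^{-1/4}$. Then $r(t)/r(0)\to1$ in probability, uniformly for $t\le N^{3/4}(\log N)^{-8}$.

### 2.2 $N$ dependence in equilibrium

Let $\Pi$ denote the time average along orbits of the pendulum $H_0=u^2/2-\cos x$. Define

$$J_s=\iint(u-\Pi u)^2\,dx\,du,\qquad J_c=\iint(\Pi\cos x)^2\,dx\,du,$$

with $x\in[-\pi,\pi]$ and $u\in\mathbb R$. These constants are positive, and they are finite by Lemma 4. Put $R_N=N^{1/4}r$.

**Theorem 2.** *Under $\mu$, for every $S>0$,*

$$N^{1/4}M(N^{5/16}s)\ \Longrightarrow\ R\exp\Bigl[i\Bigl(\Theta+\sqrt{\frac{\pi^{3/2}}{2J_s}}\;R^{-3/4}\zeta s\Bigr)\Bigr]$$

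*in law in $C([0,S];\mathbb C)$. Here $R,\Theta,\zeta$ are independent, $R>0$ has density proportional to $Re^{-5R^4/4}$, $\Theta$ is uniform, and $\zeta$ is standard Gaussian.*

Lemma 1 gives uniform integrability, so the autocorrelation function also converges:

$$N^{1/2}\,\mathbb E_\mu\bigl[M(N^{5/16}s)\overline{M(0)}\bigr]\longrightarrow\mathbb E\Bigl[R^2\exp\Bigl(-\frac{\pi^{3/2}s^2}{4J_sR^{3/2}}\Bigr)\Bigr].\tag{2}$$

The limit decreases continuously from $\mathbb ER^2$ to $0$. Thus the exponent $5/16$ is sharp.

**Theorem 3.** *Let $N^{1/8}\ll t_N\le SN^{5/16}$, and put*

$$V_N=\frac1{t_N}\int_0^{t_N}r^2\,dt-\Bigl(\frac1{t_N}\int_0^{t_N}r\,dt\Bigr)^2.$$

*Then, in $\mu$-probability,*

$$N^{7/8}V_N-\frac{\pi^{3/2}}{2J_c\sqrt{R_N(0)}}\longrightarrow0 .$$

### 2.3 Comparison with phenomenological theories

For $r(0)\ge m$, Eq. (1) predicts $r(t)/r(0)\to0$ once $t\gg m^{-2}$. Theorem 1 excludes this. It establishes a plateau of diverging length, a large-$N$ counterpart of the one observed in [1].

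In equilibrium, (1) suggests the time $N^{1/2}$, which is the correct scale for rotators with thermal noise [14]. In the Hamiltonian system, the phase moves faster than this by a power of $N$, and the modulus moves more slowly by a power of $N$.

There is no conflict with [4,5], whose critical initial states have $r\ll N^{-1/4}$ and are atypical for $\mu$. Theorem 3 agrees with what one would guess by extending the Vlasov susceptibility $\propto r^{-1/2}$ of [3] and the fluctuation–response relation of [4] down to $r\sim N^{-1/4}$.

### 2.4 Statistics of the critical energy surface

For $0\le r\le1/2$, define $\lambda=2r+O(r^3)$ by $I_1(\lambda)/I_0(\lambda)=r$, where $I_k$ are the modified Bessel functions. Put $T_r=\frac12+r^2$, and let

$$f_r(x,p)\propto\exp\bigl(\lambda\cos x-p^2/2T_r\bigr)$$

be a probability density. The vector $Z=(\cos x-r,\ \sin x,\ p,\ p^2-T_r)$ is centered under $f_r$.

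Set $x_j=q_j-\theta$. Given $M$, the constraints defining $\mu$ read $\sum_jZ_j=0$, and $f_r^{\otimes N}$ is constant on this set. Hence the conditional law of $(x_j,p_j)_{j\le N}$ is $f_r^{\otimes N}$ conditioned on $\sum_jZ_j=0$.

Let $\rho_l$ be the density of a sum of $l$ independent copies of $Z$. Let $\mathfrak g_r$ be the centered Gaussian density with the covariance of $Z$. The local central limit theorem gives

$$l^2\rho_l(\sqrt l\,z)-\mathfrak g_r(z)\to0\quad\text{uniformly in }z\text{ and }r.\tag{3}$$

The Fourier proof [15, §XV.5] is indeed uniform in $r$. The covariances are uniformly nondegenerate, and third moments are bounded. The characteristic function is continuous in $(k,r)$ and has modulus below $1$ for $k\ne0$. It is $O(|k|^{-1/2})$, by stationary phase in $x$ and Gaussian integration in $p$. The corresponding statement holds for the first two components of $Z$ alone.

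Given $M$, any $l\le(1-\varepsilon)N$ particles therefore have density

$$\rho_{N-l}\Bigl(-\sum_{j\le l}Z_j\Bigr)\Big/\rho_N(0)\le C_\varepsilon\tag{4}$$

relative to $f_r^{\otimes l}$. By splitting a sum into two halves, we can transfer moment and tail bounds from independent particles to $\mu(\,\cdot\mid M)$.

Define

$$Y_k[\varphi]=\frac1N\sum_j\varphi(p_j)e^{ikq_j},\qquad\langle\varphi\rangle=\frac1{\sqrt\pi}\int\varphi\,e^{-p^2}dp,\qquad\|\varphi\|_*=\sup_p\frac{|\varphi(p)|}{1+|p|}.$$

The centered versions are $X_0[\varphi]=Y_0[\varphi]-\langle\varphi\rangle$, $X_1[\varphi]=Y_1[\varphi]-\langle\varphi\rangle M$, and $X_k=Y_k$ for $k=2,3$.

**Lemma 1.**

*(a) Under $\mu$, $(R_N,\theta)\Rightarrow(R,\Theta)$.*

*(b) For $N^{-1/4}\le m\le1/4$, we have $\mu(r\ge m)\ge e^{-CNm^4}$.*

*(c) Let $X$ be $r^2$ or $X_k[\varphi]/\|\varphi\|_*$ with $0\le k\le3$. Then $\mu(|X|>y)\le Ce^{-cNy^2}$, with absolute constants.*

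*Proof.* Integrating out the momenta leaves the weight $(1+2r^2)^{(N-3)/2}$ on uniform positions. This weight lies between $1$ and $e^{(N-3)(r^2-cr^4)}$. Gaussian linearization and $I_0(\lambda)\le e^{\lambda^2/4}$ give $\mathbb E_{\rm unif}\,e^{(N-3)r^2}\le N/3$. Hence $\mu(r>1/2)\le Ce^{-cN}$.

For $r\le1/2$, exponential tilting and the local limit theorem show that the density of $r$ is proportional to $r\,b(r)e^{-N\Phi(r)}(1+o(1))$, uniformly. Here $b$ is positive and continuous, and

$$\Phi(r)=\sup_\lambda\{\lambda r-\log I_0(\lambda)\}-\tfrac12\log(1+2r^2).$$

The supremum is at least $r^2$ and equals $r^2+r^4/4+O(r^6)$. Thus $cr^4\le\Phi\le Cr^4$ and $\Phi=\frac54r^4+O(r^6)$. Together with rotational invariance, this proves (a), (b), and (c) for $r^2$.

Now let $\|\varphi\|_*=1$. Under $f_r$, the variable $\varphi(p)e^{ikx}$ is uniformly sub-Gaussian. Up to $O(r^2)$, its mean is $\langle\varphi\rangle$ for $k=0$, $r\langle\varphi\rangle$ for $k=1$, and $0$ for $k=2,3$. On $\{r\le1/2\}$, the claim follows from (4) and the bound for $r^2$. The complement has probability at most $Ce^{-cN}$. This suffices, because $|X_k[\varphi]|\le C$ on the whole energy surface. ∎

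### 2.5 An approximate invariant: proof of Theorem 1

The equations of motion give $\dot M=iY_1[p]$ and

$$\dot Y_k[\varphi]=ikY_k[p\varphi]-\tfrac i2\bigl(MY_{k-1}[\varphi']-\bar MY_{k+1}[\varphi']\bigr).\tag{5}$$

For $m^{1/2}\le\kappa\le1$, set

$$\alpha=\frac p{p^2+\kappa^2},\qquad\beta=\frac\kappa{p^2+\kappa^2},\qquad h=\frac{\beta'}p=-\frac{2\kappa}{(p^2+\kappa^2)^2},\qquad A=\langle\beta\rangle.$$

Substituting $p=\kappa v$ shows that $c\le A\le\sqrt\pi$. The norms $\|\cdot\|_*$ have the following orders.

| function | $p$ | $\log(p^2+\kappa^2)$ | $\alpha,\beta$ | $\alpha',\beta'$ | $h$ | $h'$ |
|---|---|---|---|---|---|---|
| bound | $1$ | $L$ | $\kappa^{-1}$ | $\kappa^{-2}$ | $\kappa^{-3}$ | $\kappa^{-4}$ |

**Step 1: bounds along the orbit.** Restrict $\kappa$ to the values $2^jm^{1/2}$. Let $X$ range over the variables of Lemma 1(c) formed from these functions. Since $\mu$ is invariant,

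$$\nu(|X(t)|>y)\le C\exp(KNm^4-cNy^2)\quad\text{for every }t.$$

By (5) and $Y_0[p^2]\le3/2$, we have $|\dot X|\le m^{-C}$ everywhere. A time grid with $m^{-C'}$ points therefore controls $[0,m^{-3}]$ up to an error $m^2$. Take a union bound over this grid and use $Nm^4\ge1$. With probability at least $1-m$, we obtain

$$r^2\le\Delta,\qquad|X_k[\varphi]|\le\Delta\|\varphi\|_*,\qquad\Delta=C_Km^2L^{1/2},\tag{6}$$

for all these functions and all $t\le m^{-3}$. We work on this event.

**Step 2: a cancellation.** Put $U=Y_1[\alpha]$ and $W=Y_1[\beta]$. We have

$$p\alpha=1-\kappa\beta,\qquad p\beta=\kappa\alpha,\qquad\langle\alpha'\rangle=2(1-\kappa A),\qquad\langle\beta'\rangle=0.$$

The factor $2$ here is the critical inverse temperature. Equation (5) becomes

$$\dot U=i\kappa(AM-W)+E_\alpha,\qquad\dot W=i\kappa U+E_\beta,$$

where $E_\varphi=-\frac i2\bigl(MX_0[\varphi']-\bar MY_2[\varphi']\bigr)$.

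The terms without $E_\alpha,E_\beta$ contribute $2\kappa A\operatorname{Im}(M\bar U)$ to the derivative of $|W|^2-|U|^2$. The derivative of $Y_0[\log(p^2+\kappa^2)]$ is exactly $2\operatorname{Im}(M\bar U)$. Therefore

$$G=|W|^2-|U|^2-\kappa A\,X_0[\log(p^2+\kappa^2)]$$

satisfies $\dot G=2\operatorname{Re}(\bar WE_\beta-\bar UE_\alpha)$.

Insert $W=AM+X_1[\beta]$ and $U=X_1[\alpha]$. The term containing $r^2X_0[\beta']$ is purely imaginary and drops out. By (6),

$$\dot G=-A\operatorname{Im}\bigl(\bar M^2Y_2[\beta']\bigr)+O(\Delta^{5/2}\kappa^{-3}).$$

Next, $ph=\beta'$, $\langle h'\rangle=0$ and $|\dot M|\le\Delta$. Hence (5) and (6) give

$$\frac d{dt}\operatorname{Re}\bigl(\bar M^2Y_2[h]\bigr)=-2\operatorname{Im}\bigl(\bar M^2Y_2[\beta']\bigr)+O(\Delta^{5/2}\kappa^{-4}).$$

Thus $\tilde G=G-\frac A2\operatorname{Re}(\bar M^2Y_2[h])$ obeys

$$|d\tilde G/dt|\le C_Km^5L^{5/4}\kappa^{-4}.\tag{7}$$

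**Step 3: comparison with $r^2$.** By (6) and $m\le\kappa^2$,

$$|\tilde G-A^2r^2|\le C\bigl(\Delta^{3/2}\kappa^{-1}+\Delta^2\kappa^{-3}+\kappa L\Delta\bigr)\le C_Km^2L^{3/2}\kappa.$$

Combining this with (7), we find

$$|r(t)^2-r(0)^2|\le C_Km^2L^{3/2}\bigl(\kappa+m^3t\kappa^{-4}\bigr).$$

Choose $\kappa$ within a factor $2$ of $\max\{m^{1/2},(m^3t)^{1/5}\}$. ∎

### 2.6 Fluctuations around the cluster

From now on the initial law is $\mu$. Fix $\delta>0$ and let $\mathcal G=\{\delta\le R_N\le1/\delta\}$. For a random variable, $X=O(\varepsilon_N)$ will mean that $X\mathbf 1_{\mathcal G}/\varepsilon_N$ is bounded in every $L^k(\mu)$, $k<\infty$.

Introduce

$$u_j=\frac{p_j}{\sqrt r},\qquad\mathcal L=\frac1{\sqrt r}\frac d{dt},\qquad a_c+ia_s=\frac{\mathcal LM}M,\qquad n=\frac{N\sqrt r}{2\pi^{3/2}},\qquad\eta=\frac1{2r\sqrt n}.$$

On $\mathcal G$ we have $n\asymp N^{7/8}$ and $\eta\asymp N^{-3/16}$. Lemma 1 gives $\dot M=O(N^{-1/2})$, so $a_c,a_s=O(N^{-1/8})$. The particles obey

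$$\mathcal Lx_j=u_j-a_s,\qquad\mathcal Lu_j=-\sin x_j-\tfrac12a_cu_j.\tag{8}$$

Write $Nf_r\,dx\,dp=n\varpi\,dx\,du$, so that

$$\varpi=(1+O(r^2))\exp\bigl(\lambda\cos x-ru^2/2T_r\bigr).$$

For bounded real $v(x,u)$, define the fluctuation field

$$\xi(v)=n^{-1/2}\Bigl(\sum_jv(x_j,u_j)-n\iint v\varpi\Bigr).$$

Note that $\xi(\cos x)=\xi(\sin x)=0$ identically.

Let $\mathcal S^k$ consist of the smooth functions with $|\partial_x^i\partial_u^jv|\le C_{ij}(1+|u|)^{-k-j}$ for all $i,j$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(dx\,du)$.

**Lemma 2.** *For $v\in\mathcal S^1$, we have $\xi(v)=O(1)$. Conditionally on $M$, and uniformly on $\mathcal G$, any finite family $\xi(v_i)$ with $v_i\in\mathcal S^1$ converges to a centered Gaussian family with covariance $(v_i,v_j)$.*

*Proof.* The moment bounds follow from Rosenthal's inequality and (4).

Consider first $l=\lfloor(1-\varepsilon)N\rfloor$ independent particles. We have $\varpi\to1$ boundedly, and $\iint|v|(1+p^2)\varpi\le C\log(1/r)$. The contributions of these particles to the $\xi(v_i)$ thus have limiting covariance $(1-\varepsilon)(v_i,v_j)$. Their covariances with $\Sigma=N^{-1/2}\sum_{j\le l}Z_j$ are at most $Cr^{1/4}\log(1/r)$. By Lindeberg's theorem, they are asymptotically Gaussian and independent of $\Sigma$.

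By (3), the density (4) is uniformly close to a bounded continuous function of $\Sigma$. It therefore leaves this Gaussian limit unchanged. The remaining particles contribute second moment at most $C\varepsilon$, again by (4). Let $\varepsilon\to0$. ∎

Put $D=u\partial_x-\sin x\,\partial_u$ and $\sigma(u)=u/(1+u^2)$, and define

$$\mathcal T=\operatorname{span}\{\sigma\cos x,\ \sigma\sin x\},\qquad\mathcal A=\mathcal S^2\oplus\mathcal T.$$

For $\varphi\in\mathcal A$, the limit $e_\varphi=\lim_{|u|\to\infty}D\varphi$ belongs to $\mathcal E=\operatorname{span}\{\cos x,\sin x\}$. The map $\varphi\mapsto e_\varphi$ is a bijection from $\mathcal T$ to $\mathcal E$. Set

$$B\varphi=D\varphi-e_\varphi\in\mathcal S^1.$$

The part $\varphi_+$ of $\varphi$ that is even in $u$ belongs to $\mathcal S^2$. Define

$$\ell_c(\varphi)=\iint\varphi_+\cos x,\qquad\ell_s(\varphi)=\iint\varphi_+\sin x,\qquad\mathcal D=\mathcal A\cap\ker\ell_c\cap\ker\ell_s.$$

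Fix $\varphi_c,\varphi_s\in C_c^\infty$, respectively even and odd in $x$, with $\ell_c(\varphi_c)=\ell_s(\varphi_s)=1$.

**Lemma 3.** *For $\varphi\in\mathcal A$,*

$$\mathcal L\xi(\varphi)=\xi(B\varphi)-\eta^{-1}\bigl(a_c\ell_c(\varphi)+a_s\ell_s(\varphi)\bigr)+O(N^{-1/16}).$$

*Proof.* Let $\Gamma=\frac12u\partial_u+\frac14$. Both $\Gamma$ and $\partial_x$ preserve $\mathcal A$. Differentiation using (8) gives the exact identity

$$\begin{aligned}\mathcal L\xi(\varphi)={}&\xi(B\varphi)-a_s\xi(\partial_x\varphi)-a_c\xi(\Gamma\varphi)\\&+\sqrt n\iint\bigl(D\varphi-a_s\partial_x\varphi-a_c\varphi\,r\partial_r\log f_r\bigr)\varpi,\end{aligned}\tag{9}$$

where $\partial_r$ is taken at fixed $(x,p)$. The second and third terms are $O(N^{-1/8})$.

Integration by parts gives

$$\sqrt n\iint(D\varphi)\varpi=\sqrt n\,(\lambda-r/T_r)\iint\varphi\,u\sin x\,\varpi=O(\sqrt n\,r^{5/2})=O(N^{-3/16}).$$

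Moreover,

$$\iint(\partial_x\varphi)\varpi=\lambda\iint\varphi\sin x\,\varpi,\qquad r\partial_r\log f_r=2r\cos x+O\bigl(r^2(1+p^2)\bigr).$$

Only $\varphi_+$ contributes to the last two integrals in (9), and $|\varpi-1|\le C(r+\min\{1,ru^2\})$. These integrals therefore equal $2r(\ell_s(\varphi)+O(\sqrt r))$ and $2r(\ell_c(\varphi)+O(\sqrt r))$. The resulting error is $O(\eta^{-1}N^{-1/8}\sqrt r)=O(N^{-1/16})$. ∎

### 2.7 Spectrum of the linearized motion

Call a function $w$ *admissible* if

$$w=u-\operatorname{sgn}(u)\,\gamma(H_0),$$

where $\gamma$ is smooth, vanishes on a neighborhood of $[-1,1]$, and equals $\sqrt{2H_0}$ for large $H_0$. Such a function is odd in $u$ and even in $x$. At infinity, $w=u^{-1}\cos x+O(|u|^{-3})$. Hence $w\in\mathcal D$, $Dw=-\sin x$, and $Bw=0$.

**Lemma 4.**

*(a) The operator $B$ on $\mathcal D$ is essentially skew-adjoint in $L^2$.*

*(b) Its closure $\bar B$ has no nonzero eigenvalue. All elements of $\ker\bar B$ are even in $x$.*

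*(c) The function $w_*=u-\Pi u$ is an $L^2$ limit of admissible functions, and $\Pi\cos x\in L^2$. The orthogonal projection $P$ onto $\ker\bar B$ satisfies*

$$PD\varphi_s=w_*/J_s,\qquad P\,\Pi\cos x=0.$$

*Proof.* (a) The space $\mathcal D$ is dense because $\mathcal E\cap L^2=\{0\}$. Integration by parts over $|u|\le u_0$, with $u_0\to\infty$, shows that $B$ is skew-symmetric on $\mathcal D$.

The pendulum flow preserves area and $C_c^\infty$. Thus $D$ is skew-adjoint on $\{v\in L^2:Dv\in L^2\}$, with core $C_c^\infty$. For $\varphi\in\mathcal T$ and $\psi\in C_c^\infty$,

$$\iint e_\varphi\psi=-(B\varphi,\psi)-(\varphi,D\psi).\tag{10}$$

So $\ell_c,\ell_s$ extend from $C_c^\infty$ to $\operatorname{Dom}D$, continuously in the graph norm. Let $\mathcal N$ be their common kernel. Correcting approximants by multiples of $\varphi_c,\varphi_s$ shows that $C_c^\infty\cap\mathcal D$ is graph-dense in $\mathcal N$. Hence $\mathcal N\subset\operatorname{Dom}\bar B$.

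Let $v\in\operatorname{Dom}B^*$. The distribution $Dv+B^*v$ annihilates $C_c^\infty\cap\mathcal D$, so it equals some $e\in\mathcal E$. Choose $v_0\in\mathcal T$ with $e_{v_0}=e$. Then $v_1=v-v_0$ satisfies $Dv_1=-B^*v_1\in L^2$. The right side of (10) therefore vanishes for $\psi=v_1$, which means that $v_1\in\mathcal N$. Thus $v\in\operatorname{Dom}\bar B$. This proves (a), and also that $\bar Bv=Dv-e$.

(b) Suppose $\bar Bv=iyv$ in the complexified space, with $y\ne0$ real. Then

$$(D-iy)v=e_c\cos x+e_s\sin x$$

for some constants $e_c,e_s$.

On rotating orbits, use an angle variable $\vartheta$ for which $x(\vartheta)$ is odd and increasing. Then $D=\pm\Omega(H_0)\partial_\vartheta$ for $\pm u>0$, and $\Omega$ ranges over $(0,\infty)$. The two coefficients

$$\hat s=\int_{-\pi}^\pi\sin x\sin\vartheta\,d\vartheta,\qquad\hat c=\int_{-\pi}^\pi\cos x\cos\vartheta\,d\vartheta=\int_{-\pi}^\pi\frac{dx}{d\vartheta}\sin x\sin\vartheta\,d\vartheta$$

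are strictly positive.

The Fourier coefficients of $v$ of order $\pm1$ must be square integrable across the two orbits where $\Omega=|y|$. This forces $e_c\hat c\pm ie_s\hat s=0$ there, with both signs. Hence $e_c=e_s=0$. Now $Dv=iyv$, so $v$ is supported on orbits where $y$ is an integer multiple of the frequency. These orbits form a null set, since the frequency is analytic and nonconstant in each region bounded by the separatrix. Thus $v=0$.

For $y=0$, test the equation against a nonnegative function of $H_0$ supported near the origin. This gives $e_c=0$, and then $v+e_sw\in\ker D$ for admissible $w$. Consequently,

$$\ker\bar B\subset\ker D+\mathbb Rw.\tag{11}$$

Every function on the right is even in $x$.

(c) On $L^2$, $\Pi$ is the orthogonal projection onto $\ker D$, and $w_*=w-\Pi w$. The function $\Pi w$ is odd in $u$. It therefore vanishes inside the separatrix and equals $\operatorname{sgn}(u)$ times a function of $H_0$ outside. Approximating that function by elements of $C_c^\infty(1,\infty)$ gives admissible approximations of $w_*$. In particular, $w_*\in\ker\bar B$.

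Both $D\varphi_s$ and $w_*$ are orthogonal to $\ker D$. Also $(D\varphi_s,w)=\ell_s(\varphi_s)=1$ and $(w_*,w)=J_s$. By (11), $PD\varphi_s=w_*/J_s$.

Finally, $\Pi\cos x=-\Pi B(\sigma\sin x)\in L^2$. This formula shows that $\Pi\cos x$ is orthogonal to $\ker D\cap\ker\bar B$. It is orthogonal to $w$ by parity in $u$. Since $w\in\ker\bar B$, (11) gives $P\,\Pi\cos x=0$. ∎

### 2.8 Time averages

Let $N^{1/8}\ll t_N\le SN^{5/16}$, and let $\mathcal K$ be the event that the orbit stays in $\mathcal G$ during $[0,t_N]$. Theorem 1 and Lemma 1 give

$$\lim_{\delta\to0}\liminf_{N\to\infty}\mu(\mathcal K)=1.$$

It therefore suffices to work on $\mathcal K$. By stationarity,

$$\mathbb E\Bigl[\mathbf 1_{\mathcal K}\int_0^{t_N}|X|\,dt\Bigr]\le t_N\,\mathbb E[\mathbf 1_{\mathcal G}|X|].\tag{12}$$

Apply this to the derivative of $F^2$. If $F=O(1)$ and $\mathcal LF=O(N^a)$, we get

$$\mathbb E\Bigl[\mathbf 1_{\mathcal K}\sup_{t\le t_N}F^2\Bigr]\le C\bigl(1+t_NN^{a-1/8}\bigr).\tag{13}$$

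For a finite sum $Q=\sum_iv_i\otimes\tilde v_i$ with factors in $\mathcal S^1$, write

$$\xi_2(Q)=\sum_i\bigl[\xi(v_i)\xi(\tilde v_i)-(v_i,\tilde v_i)\bigr].$$

**Lemma 5.** *Let $\psi\in C^1(0,\infty)$. Let $X=\xi(v)$ with $v\in\mathcal S^1$, or let $X=\xi_2(Q)$. Then*

$$\limsup_{N\to\infty}\mathbb E\Bigl[\mathbf 1_{\mathcal K}\sup_{t\le t_N}\Bigl|\frac1{t_N}\int_0^t\psi(R_N)X\,dt'\Bigr|\Bigr]$$

*is at most $C\|Pv\|$ or $C\|(P\otimes P)Q\|$, respectively. The constant depends only on $\delta$ and $\psi$.*

*Proof.* We treat $\xi_2(Q)$. The other case is the same with $B$ in place of $B_2$.

Essential skew-adjointness of $B$ on $\mathcal D$ implies that of $B_2=B\otimes1+1\otimes B$ on the algebraic tensor product $\mathcal D\otimes\mathcal D$ [16, Theorem VIII.33]. An element of $\ker\bar B_2$ is a Hilbert–Schmidt operator commuting with $e^{t\bar B}$. Its singular spaces with nonzero singular value are finite-dimensional and invariant. By Lemma 4(b), they lie in $\ker\bar B$. Thus $P\otimes P$ is the projection onto $\ker\bar B_2$, and $B_2(\mathcal D\otimes\mathcal D)$ is dense in the orthogonal complement.

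Given $\varepsilon>0$, we can therefore write

$$Q=B_2\Psi+Q_1,\qquad\Psi\in\mathcal D\otimes\mathcal D,\qquad\|Q_1\|\le\|(P\otimes P)Q\|+\varepsilon.$$

Put $F=\xi_2(\Psi)$. By skew-symmetry, the centering constants in $\xi_2(B_2\Psi)$ sum to zero. Lemma 3 then gives

$$X=\mathcal LF+\xi_2(Q_1)+O(N^{-1/16}),\qquad\mathcal LF=O(1).$$

By Lemma 2, the limiting second moment of $\xi_2(Q_1)$ on $\mathcal G$ is at most $2\|Q_1\|^2$. Its contribution is controlled by (12). For the first term,

$$\psi(R_N)\mathcal LF=\frac d{dt}\bigl(\psi(R_N)r^{-1/2}F\bigr)+O(N^{-1/8}).$$

By (13), the total derivative contributes at most $C_\Psi(N^{1/8}/t_N)^{1/2}\to0$. Let $\varepsilon\to0$. ∎

Call $X$ *negligible* if $\sup_{t\le SN^{5/16}}|\int_0^tX\,dt'|\to0$ in probability. Set

$$\omega=\sqrt r\,\eta=N^{-5/16}\sqrt{\pi^{3/2}/2}\;R_N^{-3/4}.\tag{14}$$

By (12), any term $\omega\,O(N^{-1/16})$ is negligible.

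The term $\omega\mathcal LF$ is also negligible whenever $F$ is a polynomial in variables $\xi(\varphi)$ with $\varphi\in\mathcal A$. Indeed,

$$\omega\mathcal LF=\frac d{dt}(\eta F)+\tfrac54\omega a_cF.$$

Lemma 3 gives $\mathcal LF=O(N^{1/16})$, so (13) yields $\mathbb E[\mathbf 1_{\mathcal K}\sup_t(\eta F)^2]\le CN^{-1/8}$.

For $b\in\{c,s\}$, Lemma 3 applied to $\varphi_b$ reads

$$\sqrt r\,a_b=\omega\bigl[\xi(D\varphi_b)-\mathcal L\xi(\varphi_b)+O(N^{-1/16})\bigr].\tag{15}$$

**Lemma 6.** *If $\chi\in\mathcal A$ has the same parity in $x$ as $\varphi_b$, then $\sqrt r\,a_b\,\xi(\chi)$ is negligible.*

*Proof.* Since $\chi-\ell_b(\chi)\varphi_b\in\mathcal D$, it suffices to treat $\chi\in\mathcal D$ and $\chi=\varphi_b$. Multiply (15) by $\xi(\chi)$, and use the product rule and Lemma 3. Up to negligible terms, the two cases give

$$\omega\bigl[\xi(D\varphi_b)\xi(\chi)+\xi(\varphi_b)\xi(B\chi)\bigr]\qquad\text{and}\qquad\omega\,\xi(D\varphi_b)\xi(\varphi_b).$$

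The operators $D$ and $B$ reverse parity in $x$. Each product thus contains one even and one odd test function. These are orthogonal, and $P$ annihilates the odd one by Lemma 4(b). Now apply Lemma 5 with (14). ∎

### 2.9 Rotation of the phase: proof of Theorem 2

Let $w$ be admissible. In (9) with $\varphi=w$, we have $Bw=0$, and all three integrals vanish by parity. Hence

$$\frac d{dt}\xi(w)=-\sqrt r\,a_s\,\xi(\partial_xw)-\sqrt r\,a_c\,\xi(\Gamma w).$$

By Lemma 6, $\xi_t(w)-\xi_0(w)\to0$ in probability, uniformly for $t\le SN^{5/16}$. By Theorem 1, $\omega(t)/\omega(0)\to1$ in the same sense.

Since $\dot\theta=\sqrt r\,a_s$, Eq. (15) gives

$$\dot\theta=\frac\omega{J_s}\,\xi(w)+\omega\,\xi\bigl(D\varphi_s-w/J_s\bigr)+\text{negligible terms}.$$

Lemma 4(c) gives $P(D\varphi_s-w/J_s)=(w_*-w)/J_s$. By Lemma 5, we conclude that

$$\theta(N^{5/16}s)-\theta(0)=s\sqrt{\pi^{3/2}/2}\;R_N(0)^{-3/4}\,\frac{\xi_0(w)}{J_s}+\mathcal R_N(s),$$

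where, for every $\varepsilon>0$,

$$\limsup_{N\to\infty}\mu\Bigl(\mathcal K\cap\Bigl\{\sup_{s\le S}|\mathcal R_N(s)|>\varepsilon\Bigr\}\Bigr)\le C_{\delta,S}\,\frac{\|w-w_*\|}\varepsilon.$$

By Lemmas 1 and 2,

$$(R_N(0),\theta(0),\xi_0(w))\Rightarrow(R,\Theta,\|w\|\zeta).$$

Let $w\to w_*$, whose norm is $\sqrt{J_s}$, and then let $\delta\to0$. The modulus is frozen by Theorem 1, so Theorem 2 follows. ∎

### 2.10 Fluctuation of the modulus: proof of Theorem 3

Let $g$ be a smooth, compactly supported function of $H_0$ with $\ell_c(g)=(g,\Pi\cos x)=1$. Define $\Lambda(r)$ by

$$\Lambda'(r)=\sqrt n\iint g\,(\partial_r\log f_r)\,\varpi=2\sqrt n\,(1+O(r)).$$

Since $Dg=0$ and $g$ is even in $x$, identity (9) becomes

$$\frac d{dt}\bigl(\xi(g)+\Lambda(r)\bigr)=-\sqrt r\,a_s\,\xi(\partial_xg)-\sqrt r\,a_c\,\xi(\Gamma g).$$

The right side is negligible by Lemma 6. Using Theorem 1, we obtain

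$$2\sqrt{n(0)}\,\bigl(r(t)-r(0)\bigr)=(1+o(1))\bigl(\xi_0(g)-\xi_t(g)\bigr)+o(1),$$

uniformly for $t\le t_N$, in probability. The time average of $\xi(g)^2$ is bounded in probability by (12). Hence $4n(0)V_N$ differs from the temporal variance of $\xi(g)$ by a term that tends to zero in probability.

Apply Lemma 5 with $\psi=1$. In $L^1$ on $\mathcal K$, the time averages of $\xi(g)$ and $\xi(g)^2-\|g\|^2$ are asymptotically bounded by $C\|Pg\|$ and $C\|Pg\|^2$, respectively.

Now let $g\to J_c^{-1}\Pi\cos x$ in $L^2$. Then $\|g\|^2\to1/J_c$, and $Pg\to0$ by Lemma 4(c). Thus $4n(0)V_N\to1/J_c$ in probability. Since $4n=2\pi^{-3/2}N^{7/8}\sqrt{R_N}$, Theorem 3 follows. ∎

## 3 Summary and discussions

Slow relaxation at the critical energy persists as $N\to\infty$, but for the states considered here it does not follow van Hove theory. An explicit approximate invariant holds the modulus fixed far beyond the van Hove time. In equilibrium, the modulus has size $N^{-1/4}$ and fluctuates by $N^{-7/16}$ about its frozen value on the time windows of Theorem 3. The vector $M$ decorrelates at time $N^{5/16}$, according to (2), because different orbits rotate at different constant speeds.

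The exponents in Theorems 2 and 3 are exact. Theorem 1 gives only a lower bound on the length of the plateau, and it does not describe the eventual decay. It also concerns small $m$, whereas the orbits of [1] start from $r\simeq1$. The initial transient of those orbits is not covered here.

## References

1. Y. Y. Yamaguchi, *Slow relaxation at critical point of second order phase transition in a highly chaotic Hamiltonian system*, arXiv:chao-dyn/9602002.
2. M. Antoni and S. Ruffo, Phys. Rev. E **52** (1995) 2361.
3. S. Ogawa, A. Patelli and Y. Y. Yamaguchi, Phys. Rev. E **89** (2014) 032131.
4. Y. Y. Yamaguchi, Phys. Rev. E **94** (2016) 012133.
5. Y. Y. Yamaguchi and J. Barré, *Critical scaling of finite-size fluctuations around marginal stability in long-range Hamiltonian systems*, arXiv:2603.17738.
6. F. Ginelli, K. A. Takeuchi, H. Chaté, A. Politi and A. Torcini, *Chaos in the Hamiltonian mean field model*, arXiv:1109.6452.
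7. T. M. Rocha Filho and B. Marcos, *Classical Goldstone modes in long-range interacting systems*, arXiv:2005.03202.
8. W. Braun and K. Hepp, Commun. Math. Phys. **56** (1977) 101.
9. E. Caglioti and F. Rousset, J. Stat. Phys. **129** (2007) 241.
10. M. Duerinckx and L. Saint-Raymond, arXiv:1911.10151; M. Duerinckx and P.-E. Jabin, arXiv:2605.28979.
11. A. Carati and A. M. Maiocchi, *Exponentially long stability times for a nonlinear lattice in the thermodynamic limit*, arXiv:1011.5846.
12. A. Maiocchi, D. Bambusi and A. Carati, *An averaging theorem for FPU in the thermodynamic limit*, arXiv:1307.7017.
13. H. Spohn, *Large Scale Dynamics of Interacting Particles*, Springer, 1991.
14. F. Collet and P. Dai Pra, *The role of disorder in the dynamics of critical fluctuations of mean field models*, arXiv:1111.3587.
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
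16. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I*, Academic Press, 1980.
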